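\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of well-posedness for the stochastic $p$-Laplace equation with $L^1$-initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-Laplace evolution equation, $1<p<\infty$, driven by additive It\^o noise in a bounded Lipschitz domain with zero boundary values. Sapountzoglou and Zimmermann proved that every integrable random initial value gives rise to exactly one renormalized solution, and that solutions are pathwise contractive in $L^1$. We give a short proof of this theorem. Existence and uniqueness both come from one inequality, which compares a strong solution with a tent-shaped function of a renormalized solution.
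\end{abstract}

\section{Introduction}
\subsection{Motivation of the study}
For square-integrable initial values, the stochastic $p$-Laplace equation is covered by the theory of monotone SPDEs (see \cite{KR}, \cite{LR}). If the initial value is only integrable, the energy may be infinite, and one controls it only where the solution is bounded. Renormalized solutions are designed for this situation (see \cite{BM}, \cite{BMR} for deterministic parabolic problems). Sapountzoglou and Zimmermann \cite{SZ} adapted the notion to equations with additive noise and proved existence, uniqueness and $L^1$-contraction. They treated multiplicative noise in \cite{SZ2}.

The obstacle to existence is that the renormalized equation contains $|\nabla u|^p$. For approximate solutions $u_n$, one must therefore exclude concentration of $|\nabla u_n|^p$ on $\{|u_n|\le k\}$. In the deterministic case this has been done by comparing two approximations (see \cite{B}), by regularization in time (see \cite{Po}, \cite{BMR}) and by a kinetic formulation (see \cite{PV}). The proofs in \cite{SZ} and \cite{SZ2} follow \cite{B}. They use an It\^o product rule, identities between weak limits of truncated fluxes and Minty's argument, and they refer to \cite{B} for a part of the main estimate. Uniqueness is proved in \cite{SZ} by a separate argument, with three successive limits and a choice of levels supplied by a lemma from \cite{BMR}.

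The purpose of this note is to replace these arguments by one observation. Let $T_l$ be the truncation at level $l$. The tent function $\Lambda_l=2T_l-T_{2l}$ is the identity on $[-l,l]$, vanishes outside $[-2l,2l]$, and has only the slopes $1$, $-1$ and $0$. The flux $a(\xi)=|\xi|^{p-2}\xi$ is odd, so
\[
\Lambda_l'(u)\,a(\nabla u)=a(\nabla\Lambda_l(u)).
\]
Hence the usual monotonicity estimate for the difference $v-u$ of two solutions also works for $v-\Lambda_l(u)$, up to errors which vanish as $l\to\infty$. Since $\Lambda_l(u)\to u$, this gives uniqueness. Since $v-\Lambda_l(u)=v$ on $\{|u|\ge 2l\}$, it also bounds the truncated energy of $v$ on the set where $u$ is large. This excludes concentration, and existence follows from Vitali's theorem.

We are not aware of an earlier use of the tent function for this purpose. The other ideas are known. Estimating the difference of two approximations, and isolating the set where one is bounded and the other is far away, goes back to \cite{B}. Energy estimates on strips and convergence of gradients in measure are standard in the $L^1$-theory (see \cite{BBGGPV}). Proving uniqueness by identifying an arbitrary solution with a limit of approximations is familiar from entropy solutions (cf.\ \cite{Pr}, \cite{Por}).

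\subsection{Statement of the problem}
Throughout, $1<p<\infty$, $T>0$, $D\subset\R^d$ is a bounded Lipschitz domain and $Q_T=(0,T)\times D$. We fix a complete probability space $(\Omega,\mathcal F,P)$, a filtration $(\mathcal F_t)_{t\in[0,T]}$ with the usual properties and a real $\mathcal F_t$-Brownian motion $\beta$. Given a progressively measurable $\Phi\in L^2(\Omega\times Q_T)$, the problem reads
\begin{equation}\label{P}
\begin{aligned}
du-\dv a(\nabla u)\,dt&=\Phi\,d\beta &&\text{in }\Omega\times Q_T,\\
u&=0 &&\text{on }\Omega\times(0,T)\times\partial D,\\
u(0)&=u_0 &&\text{in }\Omega\times D.
\end{aligned}
\end{equation}
Initial values are always $\mathcal F_0$-measurable. We prove that \eqref{P} has a renormalized solution for every $u_0\in L^1(\Omega\times D)$ (Theorem~\ref{thm:ex}), and that any two renormalized solutions satisfy the pathwise $L^1$-contraction inequality (Theorem~\ref{thm:un}). These are Theorems 6.2 and 7.1 of \cite{SZ}. Their application to Markov properties in \cite[Section 8]{SZ} is not discussed here.

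We write $\mu=P\otimes dt\otimes dx$ for the finite measure on $\Omega\times Q_T$, $\|\cdot\|_1$ for the norm of $L^1(\Omega\times D)$, $T_k(r)=\max(-k,\min(r,k))$ and
\[
\X=L^1(\Omega;\mathcal C([0,T];L^1(D))),\qquad
\W=L^p(\Omega;L^p(0,T;W^{1,p}_0(D))).
\]

Section 2 recalls the $L^2$-theory, which is the only result on evolution equations that we quote. In Section 3 we prove the It\^o formula that we need, and Section 4 gives the definition of renormalized solutions. The main inequality is in Section 5. Existence and uniqueness are deduced in Sections 6 and 7.

\section{Strong solutions}
\begin{theorem}\label{thm:strong}
For $u_0\in L^2(\Omega\times D)$ there is a unique adapted process $u\in\W\cap L^2(\Omega;\mathcal C([0,T];L^2(D)))$, called the strong solution, such that a.s., for all $t\in[0,T]$,
\[
u(t)=u_0+\int_0^t\dv a(\nabla u)\,ds+\int_0^t\Phi\,d\beta
\quad\text{in }W^{-1,p'}(D)+L^2(D).
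\]
\end{theorem}
\begin{proof}
As in \cite{SZ}, this is the classical theorem on monotone SPDEs (\cite{KR}; \cite[Theorem 4.2.4]{LR}) with $H=L^2(D)$, $V=W^{1,p}_0(D)\cap L^2(D)$ and $Av=-\dv a(\nabla v)$. It requires $A:V\to V^*$ to be hemicontinuous and monotone, with
\[
\|Av\|_{V^*}\le C\|v\|_V^{p-1},\qquad
\|v\|_V^p\le C\big(\langle Av,v\rangle+1+\|v\|_H^2\big).
\]
The last inequality follows from Poincar\'e's inequality if $p\ge2$ and from $\|v\|_H^p\le1+\|v\|_H^2$ if $p<2$. The other conditions are immediate.
\end{proof}

\section{It\^o formula and renormalization}
The next formula is a version of \cite[Proposition 4.2]{SZ}. As there, the proof uses mollification, a cutoff and Hardy's inequality. We remove the mollification first and the cutoff afterwards, so that no approximation in $W^{-1,p'}(D)$ is needed. With $\delta(x)=\dist(x,\partial D)$, Hardy's inequality for bounded Lipschitz domains (see \cite{OK}) states that
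\begin{equation}\label{hardy}
\|w/\delta\|_{L^p(D)}\le C\|\nabla w\|_{L^p(D)}\qquad\text{for all }w\in W^{1,p}_0(D).
\end{equation}
We also recall that for progressively measurable $h\in L^2(\mu)$ the integrations $dx$ and $d\beta$ commute (stochastic Fubini theorem, see \cite{DPZ}), and that
\begin{equation}\label{iso}
\E\Big|\int_0^t\!\int_D h\,dx\,d\beta\Big|^2\le|D|\int h^2\,d\mu .
\end{equation}

\begin{proposition}\label{prop:ito}
Let $w\in\X\cap\W$ be adapted, and let $G\in L^{p'}(\mu)^d$, $f\in L^1(\mu)$, $g\in L^2(\mu)$ be progressively measurable. Assume that
\begin{equation}\label{dw}
dw=(\dv G+f)\,dt+g\,d\beta
\end{equation}
holds when tested with any function in $\mathcal C_c^\infty(D)$. Let $S\in\mathcal C^2(\R)$ with $S'$, $S''$ bounded, and let $\psi\in\mathcal C^\infty([0,T]\times\overline D)$. If $S'(0)=0$, or if $\psi=0$ on $[0,T]\times\partial D$, then a.s., for all $t\in[0,T]$,
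\begin{equation}\label{ito}
\begin{aligned}
&\int_D\big[S(w(t))\psi(t)-S(w(0))\psi(0)\big]dx
+\int_0^t\!\int_D G\cdot\nabla[S'(w)\psi]\,dx\,ds\\
&=\int_0^t\!\int_D\Big[S(w)\psi_t+S'(w)f\psi+\tfrac12S''(w)g^2\psi\Big]dx\,ds
+\int_0^t\!\int_D S'(w)g\psi\,dx\,d\beta .
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
Both sides are continuous in $t$, so we may fix $t$.

Suppose first that $\psi$ vanishes for $x$ outside a compact set $K\subset D$. Let an index $\varepsilon<\dist(K,\partial D)$ denote convolution in $x$ with a mollifier of radius $\varepsilon$. Testing \eqref{dw} with the mollifier centred at $x\in K$ shows that $w_\varepsilon(\cdot,x)$ is a real It\^o process with
$dw_\varepsilon=(\dv G_\varepsilon+f_\varepsilon)\,dt+g_\varepsilon\,d\beta$.
We apply the one-dimensional It\^o formula to $S(w_\varepsilon)\psi$, integrate in $x$, and integrate the divergence by parts. This gives \eqref{ito} for $w_\varepsilon,G_\varepsilon,f_\varepsilon,g_\varepsilon$.

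As $\varepsilon\to0$, we have $w_\varepsilon(s)\to w(s)$ in $L^1(\Omega\times K)$ for $s=0,t$, and on $\Omega\times(0,T)\times K$
\[
(w_\varepsilon,\nabla w_\varepsilon)\to(w,\nabla w)\text{ in }L^p,\quad
G_\varepsilon\to G\text{ in }L^{p'},\quad
f_\varepsilon\to f\text{ in }L^1,\quad
g_\varepsilon\to g\text{ in }L^2.
\]
The factors $S'(w_\varepsilon)$ and $S''(w_\varepsilon)$ are uniformly bounded and converge in measure, so multiplication by them preserves convergence in each of these spaces. Since $S$ is Lipschitz and \eqref{iso} holds, every term converges in $L^1(\Omega)$, and \eqref{ito} follows.

For general $\psi$, choose $\zeta_j\in\mathcal C_c^\infty(D)$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $\{\delta\ge1/j\}$ and $|\nabla\zeta_j|\le Cj$, and write \eqref{ito} for $\zeta_j\psi$. Either of the two assumptions on $S$ and $\psi$ gives $|S'(w)\psi|\le C(|w|+\delta)$. Therefore
\[
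|S'(w)\psi\,G\cdot\nabla\zeta_j|\le C\,|G|\,(1+|w|/\delta)\,\chi_{\{\delta<1/j\}},
\]
and this tends to $0$ in $L^1(\mu)$ by \eqref{hardy} and dominated convergence. The other terms tend to those of \eqref{ito} by dominated convergence and \eqref{iso}.
\end{proof}

\section{Renormalized solutions}
If $T_k(u)\in\W$ for all $k>0$, we define $\nabla u$ by $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. The following is \cite[Definition 5.1]{SZ}.

\begin{definition}\label{def}
An adapted process $u\in\X$ is called a renormalized solution of \eqref{P} with initial value $u_0\in L^1(\Omega\times D)$ if it has the following three properties.
\begin{itemize}
\item[(i)] $T_k(u)\in\W$ for every $k>0$.
\item[(ii)] Let $S\in\mathcal C^2(\R)$ with $S'$ compactly supported and let $\psi\in\mathcal C^\infty([0,T]\times\overline D)$. If $S'(0)=0$, or if $\psi=0$ on $[0,T]\times\partial D$, then a.s., for all $t\in[0,T]$,
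\begin{equation}\label{ren}
\begin{aligned}
&\int_D\big[S(u(t))\psi(t)-S(u_0)\psi(0)\big]dx\\
&\quad+\int_0^t\!\int_D\big[S''(u)|\nabla u|^p\psi+S'(u)a(\nabla u)\cdot\nabla\psi\big]dx\,ds\\
&=\int_0^t\!\int_D\Big[S(u)\psi_t+\tfrac12S''(u)\Phi^2\psi\Big]dx\,ds
+\int_0^t\!\int_D S'(u)\Phi\psi\,dx\,d\beta .
\end{aligned}
\end{equation}
\item[(iii)] $\int_{\{k<|u|<k+1\}}|\nabla u|^p\,d\mu\to0$ as $k\to\infty$.
\end{itemize}
\end{definition}

Taking $t=0$ in (ii) shows that $u(0)=u_0$. Since $u$ is adapted and continuous, $u$ and $\nabla u$ have progressively measurable versions. Since $\nabla u=0$ a.e.\ on each level set of $u$, it does not matter whether $k$ in (iii) is real or an integer.

Every strong solution is a renormalized solution. Indeed, (i) and (iii) follow from $u\in\W$, and (ii) is Proposition~\ref{prop:ito} with $G=a(\nabla u)$, $f=0$, $g=\Phi$.

\section{Comparison principles}
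Let $N(r)=\sqrt{1+r^2}-1$. Then
\[
0\le N(r)\le|r|,\qquad N'(0)=0,\qquad |N'|\le1,\qquad N''(r)=(1+r^2)^{-3/2}\in(0,1].
\]
The map $b(\xi)=|\xi|^{(p-2)/2}\xi$, $b(0)=0$, is a homeomorphism of $\R^d$ with $|b(\xi)|^2=|\xi|^p$. We use the monotonicity of $a$ in the classical form
\begin{equation}\label{mon}
|b(\xi)-b(\eta)|^2\le c_p\,(a(\xi)-a(\eta))\cdot(\xi-\eta),\qquad c_p=\frac{p^2}{4(p-1)},
\end{equation}
whose proof is recalled in the Appendix. We begin with the standard estimates for two strong solutions.

\begin{proposition}\label{prop:ss}
Strong solutions $u$, $v$ with initial values $u_0$, $v_0$ satisfy
\begin{gather}
\sup_{t\in[0,T]}\int_D|u(t)-v(t)|\,dx\le\int_D|u_0-v_0|\,dx\quad\text{a.s.},\label{contr}\\
\int N''(u-v)\,|b(\nabla u)-b(\nabla v)|^2\,d\mu\le c_p\|u_0-v_0\|_1.\label{near}
\end{gather}
\end{proposition}
\begin{proof}
The process $w=u-v$ satisfies \eqref{dw} with $G=a(\nabla u)-a(\nabla v)$ and $f=g=0$. Formula \eqref{ito} with $\psi=1$ and $S_j(r)=N(jr)/j$, $j\in\mathbb N$, gives a.s., for all $t$,
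\[
\int_D S_j(w(t))\,dx+\int_0^t\!\int_D S_j''(w)\,G\cdot\nabla w\,dx\,ds\le\int_D|u_0-v_0|\,dx .
\]
Both terms on the left are nonnegative. Letting $j\to\infty$ in the first proves \eqref{contr}. Taking $j=1$, $t=T$ in the second and using \eqref{mon} proves \eqref{near}.
\end{proof}

Next we round off the corners of the tent function. Fix an even mollifier $\rho\ge0$ on $\R$ with support in $(-\frac12,\frac12)$. For real $l\ge2$ put
\[
R_l=\rho*(2T_l-T_{2l}),\qquad
J_l=\{r:\ l-\tfrac12<|r|<l+\tfrac12\},\qquad I_l=J_l\cup J_{2l}.
\]
The function $2T_l-T_{2l}$ has slope $1$ for $|r|<l$, has slope $-1$ for $l<|r|<2l$, and vanishes for $|r|\ge2l$. Hence, with $C$ independent of $l$,
\begin{equation}\label{R}
\begin{gathered}
R_l(r)=r\ \text{ if }|r|\le l-\tfrac12,\qquad R_l(r)=0\ \text{ if }|r|\ge2l+\tfrac12,\\
|R_l'|\le1,\qquad R_l'\in\{1,-1,0\}\ \text{ outside }I_l,\qquad |R_l''|\le C\chi_{I_l}.
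\end{gathered}
\end{equation}
For a renormalized solution $u$ with initial value $u_0$ we set
\begin{align*}
\tau_l(u)&=\E\int_{\{|u_0|>l-1\}}|u_0|\,dx+\int_{\{|u|>l-1\}}\Phi^2\,d\mu,\\
\Err_l(u)&=\tau_l(u)+\int_{\{u\in I_l\}}|\nabla u|^p\,d\mu .
\end{align*}
By dominated convergence and (iii), $\Err_l(u)\to0$ as $l\to\infty$. The following inequality is the main step of the proof.

\begin{proposition}\label{prop:key}
Let $u$ be a renormalized solution and $v$ a strong solution, with initial values $u_0$ and $v_0$. For all $l\ge2$ and $t\in[0,T]$,
\begin{equation}\label{key}
\begin{aligned}
\E\int_D N\big(v(t)-R_l(u(t))\big)\,dx
&+\E\int_0^t\!\int_D\chi_{\{|u|>2l+1\}}N''(v)|\nabla v|^p\,dx\,ds\\
&\le\|u_0-v_0\|_1+C\,\Err_l(u),
\end{aligned}
\end{equation}
where $C$ depends only on $p$ and $\rho$.
\end{proposition}
\begin{proof}
Put $w=v-R_l(u)$ and $h=R_l'(u)$. Since $R_l(u)=R_l(T_{2l+1}(u))$ and $R_l(0)=0$, we have $w\in\X\cap\W$ and $\nabla w=\nabla v-h\nabla u$. By \eqref{ren} with $S=R_l$ and $\psi\in\mathcal C_c^\infty(D)$, the process $w$ satisfies \eqref{dw} with
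\[
G=a(\nabla v)-h\,a(\nabla u),\qquad
f=R_l''(u)\big(|\nabla u|^p-\tfrac12\Phi^2\big),\qquad
g=(1-h)\Phi .
\]
By (i), these functions have the integrability required in Proposition~\ref{prop:ito}. From \eqref{R} we get
\begin{align*}
|w(0)|&\le|u_0-v_0|+2|u_0|\chi_{\{|u_0|>l-1\}},\\
|f|+g^2&\le C\chi_{\{u\in I_l\}}|\nabla u|^p+C\chi_{\{|u|>l-1\}}\Phi^2 .
\end{align*}
Taking the expectation in \eqref{ito} with $S=N$ and $\psi=1$, we therefore obtain
\begin{equation}\label{key1}
\E\int_D N(w(t))\,dx+\E\int_0^t\!\int_D N''(w)\,G\cdot\nabla w\,dx\,ds
\le\|u_0-v_0\|_1+C\,\Err_l(u).
\end{equation}
It remains to bound $G\cdot\nabla w$ from below.
\begin{itemize}
\item Where $u\notin I_l$, we have $h\in\{1,-1,0\}$. Thus $h\,a(\nabla u)=a(h\nabla u)$, and $G\cdot\nabla w\ge0$ by monotonicity.
\item On the subset where $|u|>2l+1$, we have $w=v$ and $G\cdot\nabla w=|\nabla v|^p$.
\item Where $u\in I_l$, the bound $|h|\le1$ and Young's inequality give
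\[
G\cdot\nabla w\ge|\nabla v|^p-|\nabla v|^{p-1}|\nabla u|-|\nabla v|\,|\nabla u|^{p-1}\ge-C|\nabla u|^p .
\]
\end{itemize}
As $0<N''\le1$, it follows that
\[
N''(w)\,G\cdot\nabla w\ge\chi_{\{|u|>2l+1\}}N''(v)|\nabla v|^p-C\chi_{\{u\in I_l\}}|\nabla u|^p .
\]
Inserting this in \eqref{key1} proves \eqref{key}.
\end{proof}

\section{Existence of renormalized solutions}
Fix $u_0\in L^1(\Omega\times D)$, and let $u_n$ be the strong solution with initial value $u_0^n=T_n(u_0)$. By \eqref{contr}, $(u_n)$ is a Cauchy sequence in $\X$. Its limit $u$ is adapted. Three short lemmas prepare the proof that $u$ is a renormalized solution.

\begin{lemma}\label{lem:strip}
We have $\sup_n\Err_l(u_n)\to0$ as $l\to\infty$.
\end{lemma}
\begin{proof}
Since $(u_n)$ is bounded in $L^1(\mu)$, we have $\sup_n\mu(|u_n|>l-1)\to0$. Together with $\Phi^2\in L^1(\mu)$ and $|u_0^n|\le|u_0|$, this gives $\sup_n\tau_l(u_n)\to0$.

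Define $S$ by $S(0)=S'(0)=0$ and $S''(r)=2\big(1-\big||r|-l\big|\big)^+$. Then $|S'|\le2$ and
\[
\chi_{J_l}(r)\le S''(r)\le2\chi_{\{|r|>l-1\}},\qquad 0\le S(r)\le2|r|\chi_{\{|r|>l-1\}}.
\]
The expectation of \eqref{ito} for $w=u_n$, $\psi=1$ and $t=T$ yields
\[
\int_{\{u_n\in J_l\}}|\nabla u_n|^p\,d\mu
\le\E\int_D S(u_0^n)\,dx+\frac12\int S''(u_n)\Phi^2\,d\mu\le2\tau_l(u_n).
\]
Using this at the levels $l$ and $2l$, we find $\Err_l(u_n)\le5\tau_l(u_n)$.
\end{proof}

\begin{lemma}\label{lem:ui}
For each $k>0$, the sequence $e_n=\chi_{\{|u_n|\le k\}}|\nabla u_n|^p$ is uniformly integrable. In particular, it is bounded in $L^1(\mu)$.
\end{lemma}
\begin{proof}
Let $m\in\mathbb N$ and $l\ge2$. Where $|u_n|\le k$, either $|u_m|>2l+1$ or $|u_n-u_m|\le k+2l+1$. In the second case we use $|\xi|^p\le2|b(\xi)-b(\eta)|^2+2|\eta|^p$. Since $N''(r)$ decreases in $|r|$, we obtain
\begin{align*}
e_n\le{}&\frac{N''(u_n)}{N''(k)}\,\chi_{\{|u_m|>2l+1\}}|\nabla u_n|^p\\
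&+\frac{2N''(u_n-u_m)}{N''(k+2l+1)}\,|b(\nabla u_n)-b(\nabla u_m)|^2+2|\nabla u_m|^p .
\end{align*}
We estimate the first term by \eqref{key}, with $(u_m,u_n)$ in place of $(u,v)$, and the second by \eqref{near}. This gives
\[
\int\big(e_n-2|\nabla u_m|^p\big)^+d\mu\le C_k\,\Err_l(u_m)+C_{k,l}\,\|u_0^n-u_0^m\|_1,
\]
where the constants do not depend on $n$ or $m$, and $C_k$ does not depend on $l$.

Let $\varepsilon>0$. By Lemma~\ref{lem:strip} we can fix $l$ such that the first term on the right is at most $\varepsilon$ for every $m$. Then we fix $m$ such that the second is at most $\varepsilon$ for every $n\ge m$. The function $Y=2\sum_{j\le m}|\nabla u_j|^p$ is integrable, and
\[
\int_A e_n\,d\mu\le2\varepsilon+\int_A Y\,d\mu
\]
for all $n\in\mathbb N$ and all measurable sets $A$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ae}
The process $u$ satisfies (i). Along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ $\mu$-a.e.
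\end{lemma}
\begin{proof}
For $\varepsilon>0$, estimate \eqref{near} gives
\[
\mu\big(|b(\nabla u_n)-b(\nabla u_m)|>\varepsilon\big)
\le\mu\big(|u_n-u_m|>1\big)+\frac{c_p\|u_0^n-u_0^m\|_1}{\varepsilon^2N''(1)} .
\]
So $(b(\nabla u_n))$ is a Cauchy sequence in measure. As $b$ is a homeomorphism, there is a subsequence along which $u_n\to u$ and $\nabla u_n\to Z$ a.e., for some vector field $Z$.

By Lemma~\ref{lem:ui}, $(T_k(u_n))_n$ is bounded in the reflexive space $\W$, and it converges to $T_k(u)$ in $L^1(\mu)$. Hence $T_k(u)\in\W$ and $\nabla T_k(u_n)\rightharpoonup\nabla T_k(u)$ in $L^p(\mu)^d$. On $\{|u|<k\}$ we also have $\nabla T_k(u_n)=\chi_{\{|u_n|<k\}}\nabla u_n\to Z$ a.e. Weak and pointwise limits agree, so $Z=\nabla u$ on this set, for every $k$.
\end{proof}

\begin{theorem}\label{thm:ex}
For every $\mathcal F_0$-measurable $u_0\in L^1(\Omega\times D)$, problem \eqref{P} has a renormalized solution.
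\end{theorem}
\begin{proof}
It remains to check (ii) and (iii) for $u$. We work along the subsequence of Lemma~\ref{lem:ae}.

Let $S$ and $\psi$ be as in (ii), with $\operatorname{supp}S'\subset[-k,k]$, and fix $t$. Each $u_n$ satisfies \eqref{ren} with initial value $u_0^n$. The functions $S''(u_n)|\nabla u_n|^p$ and $S'(u_n)a(\nabla u_n)$ converge a.e.\ to $S''(u)|\nabla u|^p$ and $S'(u)a(\nabla u)$, and they are bounded in modulus by $C(1+e_n)$. By Lemma~\ref{lem:ui} and Vitali's theorem, they converge in $L^1(\mu)$. Moreover, $S(u_n)\to S(u)$ in $\X$, and dominated convergence gives
\[
S''(u_n)\Phi^2\to S''(u)\Phi^2\ \text{ in }L^1(\mu),\qquad
S'(u_n)\Phi\to S'(u)\Phi\ \text{ in }L^2(\mu).
\]
In view of \eqref{iso}, every term of \eqref{ren} converges in $L^1(\Omega)$. Thus $u$ satisfies \eqref{ren} a.s.\ for each $t$, and by continuity a.s.\ for all $t$.

Since $J_l$ is open, Fatou's lemma gives
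\[
\int_{\{u\in J_l\}}|\nabla u|^p\,d\mu
\le\liminf_{n\to\infty}\int_{\{u_n\in J_l\}}|\nabla u_n|^p\,d\mu\le\sup_n\Err_l(u_n).
\]
With $l=k+\frac12$, property (iii) follows from Lemma~\ref{lem:strip}.
\end{proof}

\section{Uniqueness of renormalized solutions}
\begin{theorem}\label{thm:un}
Any two renormalized solutions $u$, $v$ of \eqref{P} with initial values $u_0,v_0\in L^1(\Omega\times D)$ satisfy
\[
\sup_{t\in[0,T]}\int_D|u(t)-v(t)|\,dx\le\int_D|u_0-v_0|\,dx\quad\text{a.s.}
\]
In particular, a renormalized solution is determined by its initial value.
\end{theorem}
\begin{proof}
Let $u_n$ and $v_n$ be the strong solutions with initial values $T_n(u_0)$ and $T_n(v_0)$. By \eqref{contr}, $(u_n)$ has a limit $\bar u$ in $\X$. We apply \eqref{key} to $u$ and $u_n$ and let $l\to\infty$. Since $R_l(r)\to r$ and $\Err_l(u)\to0$, Fatou's lemma gives
\[
\E\int_D N\big(u_n(t)-u(t)\big)\,dx\le\|u_0-T_n(u_0)\|_1\qquad\text{for all }t\in[0,T].
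\]
Letting $n\to\infty$, we get $\E\int_D N(\bar u(t)-u(t))\,dx=0$. The function $N$ vanishes only at $0$ and both processes are continuous, so $u=\bar u$.

Thus $u_n\to u$ in $\X$, and in the same way $v_n\to v$. Along a subsequence, both converge a.s.\ in $\mathcal C([0,T];L^1(D))$. By \eqref{contr},
\[
\sup_{t\in[0,T]}\int_D|u_n(t)-v_n(t)|\,dx\le\int_D|T_n(u_0)-T_n(v_0)|\,dx\le\int_D|u_0-v_0|\,dx\quad\text{a.s.},
\]
and the theorem follows in the limit.
\end{proof}

\section{Appendix}
\subsection{Proof of inequality (\ref{mon})}
Let $s=|\xi|\ge r=|\eta|$ and write $\xi\cdot\eta=\lambda sr$ with $\lambda\in[-1,1]$. Then \eqref{mon} reads
\[
s^p+r^p-2\lambda(sr)^{p/2}\le c_p\big[s^p+r^p-\lambda(s^{p-1}r+sr^{p-1})\big].
\]
Both sides are affine in $\lambda$, so it suffices to consider $\lambda=\pm1$. For $\lambda=-1$ we use $2(sr)^{p/2}\le s^{p-1}r+sr^{p-1}$ and $c_p\ge1$. For $\lambda=1$, the Cauchy--Schwarz inequality gives
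\[
(s^{p/2}-r^{p/2})^2=\frac{p^2}{4}\Big(\int_r^s z^{p/2-1}\,dz\Big)^2\le c_p\,(s-r)(s^{p-1}-r^{p-1}).
\]

\end{document}
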